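\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\My}{\mathrm{My}}

\title{Convexity, link formation, and the Shapley value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linking game of Aumann and Myerson (1988) for convex games. It has been an open question whether some subgame perfect equilibrium always leads to the complete graph, or at least to the Shapley payoffs. We show that this is true for at most four players and false for every larger number. For each $n\geq5$, we construct an open set of strictly convex $n$-player games in which no pure subgame perfect equilibrium yields the Shapley payoffs, whatever the cyclic order in which the pairs are called.
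\end{abstract}

\section{Introduction}

The Shapley value \citep{shapley1953} divides the gains from cooperation among players who can all deal with one another. If cooperation instead has to run along bilateral links, its counterpart is the Myerson value \citep{myerson1977}, which also rewards those who connect other players. The players then care about which links exist. \citet{AM1988} proposed a \emph{linking game} to determine them. Pairs of players are called in turn, a link requires the consent of both, links are never removed, and the final graph is evaluated by the Myerson value.

In a superadditive game, a new link never hurts the two players who form it. It may, however, provoke further links that do. Indeed, \citet{AM1988} give a superadditive three-player game in which only one link forms. Convex games \citep{shapley1971} are the natural candidates for a positive result, since a player contributes more the larger the coalition is. This suggests the following question, which goes back to \citet{nouweland1993}; see also \citet{SN2001} and \citet{nouweland2005}.

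\begin{quote}
\emph{If the underlying game is convex, does the linking game always have a subgame perfect equilibrium that results in the complete graph, or in a graph with the same payoffs?}
\end{quote}

\subsection{Convex games in which full cooperation does not result}

We answer this question for every number of players. With at most four players, the complete graph is an equilibrium outcome of every convex game (Theorem~\ref{thm:small}). With five or more players, there are strictly convex games in which \emph{every} equilibrium gives one player less than her Shapley payoff and all other players more (Theorem~\ref{thm:main}).

The negative result does not depend on a well-chosen agenda. When the pairs are called from a fixed list that is run through again and again, a single game works for all lists. Nor does the result depend on ties, since the counterexamples form an open set. The answer also remains negative if the list is restarted after each new link, although the outcome then depends on the list (Proposition~\ref{pro:restart}).

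\subsection{Relation to the literature}

\subsubsection{Stable incomplete graphs}

An example due to Holzman, reported by \citet{nouweland1993}, shows that a convex game can have an incomplete graph in which every unlinked pair contains a player who prefers this graph to the complete one. The two overlapping unanimity games in our construction produce graphs of this kind, and we claim no novelty for this ingredient. Outside the convex class, \citet{feinberg1998} finds a weighted majority game with a connected incomplete graph that is stable.

Stability means that play stops once such a graph has been reached. It does not imply that play gets there from the empty graph, because a player who expects to lose can withhold her links. Our main task is to overcome this obstacle.

\subsubsection{Symmetric convex games}

The closest results are those of \citet{SlNo2004a,SlNo2004b}. They show that the complete graph is an equilibrium outcome of every \emph{symmetric} convex game with at most five players. They also find a symmetric, strictly convex six-player game in which \emph{some} equilibrium leaves two players below their Shapley payoffs. As they go on to prove, however, another equilibrium of that game yields the Shapley payoffs. Our games have no such equilibrium. In particular, their five-player theorem fails without symmetry.

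\subsubsection{Simultaneous link formation}

If all links are proposed at once, a player cannot provoke further links. For superadditive games, the complete graph and graphs with the same payoffs are then selected by potential maximization \citep{qin1996} and by several equilibrium refinements \citep{DNT1998}. Our results show that convexity does not reconcile the sequential model with the simultaneous one.

\subsection{Plan of the paper}

Section~\ref{sec:def} sets up the model. Section~\ref{sec:small} deals with at most four players. Section~\ref{sec:large} presents the counterexamples, and Section~\ref{sec:end} concludes. Proofs are collected in the appendix.

\section{Basic definitions and notation}\label{sec:def}

Let $N$ be a finite set of players. We write $n$, $s$, and $t$ for the sizes of $N$, $S$, and $T$.

\subsection{Convex games and the Shapley value}

A \textbf{game} is a map $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. It is \textbf{convex} if
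\[
v(S\cup\{i\})-v(S)\leq v(T\cup\{i\})-v(T)
\qquad\text{for all }i\in N\text{ and }S\subsetneq T\subseteq N\setminus\{i\},
\]
and \textbf{strictly convex} if all these inequalities are strict. For $T\neq\emptyset$, the \textbf{unanimity game} $u_T$ takes the value $1$ on the supersets of $T$ and $0$ elsewhere. A nonnegative combination of unanimity games is convex. It is strictly convex if all two-player sets have positive coefficients. The \textbf{Shapley value} is
\begin{equation}\label{eq:Sh}
\Sh_i(v)=\sum_{S\subseteq N\setminus\{i\}}\frac{s!\,(n-s-1)!}{n!}\bigl(v(S\cup\{i\})-v(S)\bigr).
\end{equation}

\subsection{Graphs and the Myerson value}

We write $ij$ for the pair $\{i,j\}$. A \textbf{graph} $g$ is a set of pairs, called its \textbf{links}, and $g^N$ is the complete graph. Let $S/g$ be the set of components of the subgraph induced on $S$. The coalition $S$ is \textbf{connected} in $g$ if $S/g=\{S\}$. The \textbf{Myerson value} is
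\[
\My(v,g)=\Sh(v^g),\qquad\text{where}\qquad v^g(S)=\sum_{C\in S/g}v(C).
\]
It is linear in $v$, and $\My(v,g^N)=\Sh(v)$.

We say that $S$ \textbf{connects} $T$ in $g$ if $T$ is contained in a member of $S/g$. A player $i\notin T$ is an \textbf{intermediary} for $T$ in $g$ if she belongs to an inclusion-minimal set that connects $T$. A connected coalition has no intermediaries.

\subsection{The linking game}

The \textbf{linking game} for $v$ starts from the empty graph and proceeds in \textbf{rounds}. In a round, the unlinked pairs are called one after another. One member of the called pair accepts or rejects the link. If she accepts, the other member accepts or rejects. If both accept, the link is added and a new round begins. Otherwise, the next pair is called. Play ends when a whole round passes without a new link. If $g$ is the final graph, the payoffs are $\My(v,g)$. All moves are observed.

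A \textbf{rule of order} specifies, for each sequence of links formed so far, the order of the unlinked pairs in the next round and who answers first in each pair. A fixed list of all pairs gives rise to two natural rules.

\medskip\noindent\emph{Cyclic rule.} The list is run through repeatedly, skipping linked pairs. Thus, after a link has formed, the next round begins with the next unlinked pair in the cyclic order.

\medskip\noindent\emph{Restart rule.} Every round begins at the top of the list and skips linked pairs.

\medskip
We impose no restriction on who answers first. The linking game is finite and has perfect information. Throughout, \textbf{equilibrium} means subgame perfect equilibrium in pure strategies, and one always exists. An \textbf{outcome} of a subgame is the final graph of one of its equilibria. The outcomes of a round are those of the subgame that starts with this round.

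\section{At most four players}\label{sec:small}

Suppose that any further link is expected to lead to the complete graph. Then play need not stop as long as some unlinked pair is willing to move there. In small convex games, such a pair always exists.

\begin{lemma}\label{lem:small}
Let $v$ be convex and $n\leq4$. Every graph $g\neq g^N$ has an unlinked pair $ij$ with $\My_i(v,g)\leq\Sh_i(v)$ and $\My_j(v,g)\leq\Sh_j(v)$.
\end{lemma}

Backward induction turns this into the positive part of our answer.

\begin{theorem}\label{thm:small}
Let $v$ be convex and $n\leq4$. For every rule of order, the complete graph is an outcome of the linking game.
\end{theorem}

\section{Five or more players}\label{sec:large}

We first define the games and reduce their outcomes to two kinds. We then examine which kind prevails.

\subsection{Direct and mediated graphs}

Let $n\geq5$. Partition $N$ into $\{0\}$, $A$, and $B$, where $\alpha=|A|\geq2$ and $\beta=|B|\geq2$. Put
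\[
A_0=A\cup\{0\},\qquad B_0=B\cup\{0\},\qquad
\kappa_A=\binom n{\alpha+1},\qquad \kappa_B=\binom n{\beta+1}.
\]
The members of $K=\{ab\mid a\in A,\ b\in B\}$ are the \textbf{cross pairs}. Pairs within $A$ or within $B$ are \textbf{inner pairs}. Choose distinct positive weights $\lambda_e$, $e\in K$, such that
\begin{equation}\label{eq:weights}
\lambda_e>n!\,\Bigl(\kappa_A+\kappa_B+\sum_{f\in K:\ \lambda_f<\lambda_e}\lambda_f\Bigr)
\qquad\text{for all }e\in K.
\end{equation}
Our basic game is the convex game
\begin{equation}\label{eq:game}
v^*=\kappa_A\,u_{A_0}+\kappa_B\,u_{B_0}+\sum_{e\in K}\lambda_e\,u_e .
\end{equation}
Player $0$ has one project with $A$ and one with $B$. In addition, each cross pair has a much more valuable project of its own.

Call a graph $g\supseteq K$
\begin{itemize}
\item \textbf{direct} if both $A_0$ and $B_0$ are connected in $g$;
\item \textbf{mediated} if neither $A_0$ nor $B_0$ is connected in $g$, and player $0$ has a neighbor in $A$ and a neighbor in $B$.
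\end{itemize}
The complete graph is direct. Mediated graphs are connected and incomplete; an example is $K\cup\{0a,0b\}$ with $a\in A$ and $b\in B$. In a mediated graph, each of the two projects of player $0$ needs an intermediary from the other group. She pays for intermediation twice and is never paid for it.

\begin{lemma}\label{lem:payoffs}
In $v^*$, every direct graph yields the payoffs $y=\Sh(v^*)$. Every mediated graph yields the payoffs $x$ given by
\[
x_0=y_0-\frac1{\alpha+1}-\frac1{\beta+1},\qquad
x_a=y_a+\frac1{\alpha(\alpha+1)},\qquad
x_b=y_b+\frac1{\beta(\beta+1)}
\]
for all $a\in A$ and $b\in B$.
\end{lemma}

Write $\varphi(g)=\My(v^*,g)$. We say that a game $v$ \textbf{agrees with} $v^*$ if
\begin{equation}\label{eq:agree}
\varphi_i(g)<\varphi_i(h)\quad\text{implies}\quad\My_i(v,g)<\My_i(v,h)
\end{equation}
for all players $i$ and all graphs $g,h$. These are finitely many strict linear inequalities in $v$. Hence, the games that agree with $v^*$ form an open set containing $v^*$.

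\begin{lemma}\label{lem:two}
Let $v$ agree with $v^*$. For every rule of order, every outcome of every round is direct or mediated.
\end{lemma}

\subsection{Holding out}

All players except $0$ prefer mediated graphs to direct ones, and every link needs the consent of at least one of them. Nevertheless, they may be unable to obtain a mediated graph.

\begin{example}\label{ex:five}
For $A=\{1,2\}$ and $B=\{3,4\}$, one may take
\[
v^*=10\,u_{\{0,1,2\}}+10\,u_{\{0,3,4\}}+10^4u_{13}+10^7u_{14}+10^{10}u_{23}+10^{13}u_{24}.
\]
Player $0$ receives $20/3$ in a direct graph and $6$ in a mediated one. Each other player gains $1/6$ from mediation.
\end{example}

Suppose that the current graph in this example is $K\cup\{01\}$ and that $02$ is the last pair of the round. Players $0$ and $2$ both receive less than their Shapley payoffs at the current graph. They will therefore use this last opportunity, which results in a direct graph. Foreseeing this, player $0$ rejects the links $03$ and $04$. Under restart rules, the list decides whether she can hold out in this way.

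\begin{proposition}\label{pro:restart}
Let $v$ agree with $v^*$. There is a restart rule for which all outcomes of the linking game are mediated, and there is a restart rule for which all outcomes are direct.
\end{proposition}

\subsection{Cyclic rules}

Under a cyclic rule, no list protects player $0$. This is our main result.

\begin{theorem}\label{thm:main}
For every $n\geq5$, there is a nonempty open set of strictly convex $n$-player games $v$ with the following property. For every cyclic rule, every outcome $g$ of the linking game is connected and incomplete, and
\[
\My_0(v,g)<\Sh_0(v)\qquad\text{and}\qquad\My_i(v,g)>\Sh_i(v)\quad\text{for all }i\neq0.
\]
The same property holds for $v^*$ itself.
\end{theorem}

The other players can commit themselves by leaving one cross pair $ab$ unlinked. Everyone in $A\cup B$ except $a$ and $b$ is then a well-paid intermediary for $ab$, who rejects any link if the alternative is that play ends. Near the end of a round, only the pairs $ab$, $0a$, and $0b$ matter. If $ab$ is called first among these three, then player $0$ cannot gain by waiting, and she accepts both of her links. These two links guarantee a mediated outcome.

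Under a cyclic rule, the link formed last determines where the next round begins. A counting argument shows that, for $n\geq6$, the players can always choose $ab$ and the last link so that $ab$ is called first. The case $n=5$ needs one more step.

\section{Concluding remarks}\label{sec:end}

Convexity guarantees that the Shapley value lies in the core, but not that farsighted players build a network that delivers it. Five is the smallest number of players for which this fails. The equilibrium graphs in our examples are connected, so the failure concerns the division of the surplus and not its size.

Our games are asymmetric. We do not settle whether the Shapley payoffs can always be sustained in \emph{symmetric} convex games with six or more players. Nor do we settle whether every convex game admits some tailored rule of order that sustains them. By Theorem~\ref{thm:main}, such a rule cannot always be cyclic.

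\appendix
\section{Appendix}

We begin with the payoffs in unanimity games.

\begin{lemma}\label{lem:unanimity}
Let $T\neq\emptyset$ and let $g$ be a graph.
\begin{enumerate}
\item[(a)] For $i\in T$,
\[
\My_i(u_T,g)=\sum_{S\text{ connects }T}\frac{(s-1)!\,(n-s)!}{n!}.
\]
This equals $1/t$ if $T$ is connected and is at most $1/t-1/n!$ otherwise.
\item[(b)] For $i\notin T$, we have $1/n!\leq\My_i(u_T,g)\leq1$ if $i$ is an intermediary for $T$, and $\My_i(u_T,g)=0$ otherwise.
\item[(c)] If the sets that connect $T$ are exactly its proper supersets, then
\[
\My_i(u_T,g)=\frac1t-\frac1{t\binom nt}\quad\text{for }i\in T,\qquad
\My_i(u_T,g)=\frac1{(n-t)\binom nt}\quad\text{for }i\notin T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The game $(u_T)^g$ is monotonic. It equals $1$ on the sets that connect $T$ and $0$ elsewhere. Every set that connects $T$ contains $T$, so \eqref{eq:Sh} gives the formula in (a). The sum over all supersets of $T$ is $\Sh_i(u_T)=1/t$, and each term is at least $1/n!$. This proves (a).

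A player outside $T$ has a nonzero marginal contribution if and only if she belongs to a minimal set that connects $T$. This proves (b). In (c), the sum in (a) lacks only the term $S=T$, and a player outside $T$ contributes only to the coalition $T$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

Call a player \emph{simplicial} in $g$ if any two of her neighbors are linked. Let $i$ be simplicial and $S\subseteq N\setminus\{i\}$. Her neighbors in $S$ lie in a single component $C\in S/g$; put $C=\emptyset$ if there are none. By convexity,
\[
v^g(S\cup\{i\})-v^g(S)=v(C\cup\{i\})-v(C)\leq v(S\cup\{i\})-v(S).
\]
Hence, $\My_i(v,g)\leq\Sh_i(v)$.

An incomplete graph with no induced cycle of length four or more has two unlinked simplicial vertices \citep{dirac1961}. Since $n\leq4$, only the four-cycle remains. Let its unlinked pairs be $13$ and $24$. The game $d=v-v^g$ vanishes except possibly on these two pairs. By \eqref{eq:Sh},
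\[
\Sh_1(d)=\Sh_3(d)=\frac{d(13)-d(24)}{12}=-\Sh_2(d)=-\Sh_4(d).
\]
Thus, one of the two pairs has the required property.\qed

\subsection{Proof of Theorem~\ref{thm:small}}

Construct an equilibrium by backward induction, letting a player accept whenever she is indifferent. Identical subgames are then played identically. We show by induction on the number of missing links that every round leads to $g^N$.

The claim is trivial if no link is missing. Consider a round with current graph $g\neq g^N$. By the induction hypothesis, every new link leads to $g^N$. Suppose that no link forms, and consider the moment at which the pair from Lemma~\ref{lem:small} is called. A rejection leads to $g$, and both members weakly prefer $g^N$. Hence, the second member accepts if asked, and so the first one accepts. This is a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:payoffs}}

In a direct graph, all coalitions that occur in \eqref{eq:game} are connected, so $(v^*)^g=v^*$.

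In a mediated graph, all cross pairs are linked. The coalition $A_0$ is not connected. Each of its proper supersets contains some $b\in B$. Such a set connects $A_0$, because $b$ is linked to all of $A$ and player $0$ has a neighbor in $A$. Now apply Lemma~\ref{lem:unanimity}(c). Compared with the Shapley value, the summand $\kappa_Au_{A_0}$ gives $1/(\alpha+1)$ less to each member of $A_0$ and $1/\beta$ more to each member of $B$. Likewise, $\kappa_Bu_{B_0}$ gives $1/(\beta+1)$ less to each member of $B_0$ and $1/\alpha$ more to each member of $A$. Adding these changes gives $x$.\qed

\subsection{Payoffs at other graphs}

For $i\in A\cup B$, put $\Lambda_i=\frac12\sum_{e\in K:\,i\in e}\lambda_e$. By Lemmas~\ref{lem:payoffs} and~\ref{lem:unanimity},
\begin{equation}\label{eq:order}
\Lambda_i<y_i<x_i\leq\Lambda_i+\kappa_A+\kappa_B\quad\text{for }i\neq0,
\qquad\text{and}\qquad 0<x_0<y_0.
\end{equation}

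\begin{lemma}\label{lem:compare}
Let $g$ be a graph.
\begin{enumerate}
\item[(a)] Let $e\in K\setminus g$ and $i\in e$. If $i$ is not an intermediary for any cross pair $f$ with $\lambda_f>\lambda_e$, then $\varphi_i(g)<y_i$. In particular, this holds for both members of the unlinked cross pair of largest weight.
\item[(b)] Let $g$ consist of $K\setminus\{ab\}$, where $ab\in K$, and at most one link of player $0$. Then $\varphi_i(g)>x_i$ for all $i\in(A\cup B)\setminus\{a,b\}$.
\item[(c)] Suppose that neither $A_0$ nor $B_0$ is connected, that player $0$ has no neighbor in at least one of $A$ and $B$, and that she is not an intermediary for any cross pair. Then $\varphi_0(g)<x_0$. In particular, this holds if $g$ consists of cross pairs and at most one link of player $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{lem:unanimity} to each summand of \eqref{eq:game}. The cross pairs containing $i$ give her at most $\Lambda_i-\lambda_e/n!$. Any other cross pair $f$ gives her nothing if $\lambda_f>\lambda_e$, and at most $\lambda_f$ otherwise. Therefore,
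\[
\varphi_i(g)\leq\Lambda_i-\frac{\lambda_e}{n!}+\sum_{f:\ \lambda_f<\lambda_e}\lambda_f+\kappa_A+\kappa_B
\overset{\eqref{eq:weights}}{<}\Lambda_i\overset{\eqref{eq:order}}{<}y_i .
\]
The last claim holds because linked pairs have no intermediaries.

(b) Player $i$ is an interior vertex of an induced path $a,b',a',b$ with $a'\in A\setminus\{a\}$ and $b'\in B\setminus\{b\}$. Hence, she is an intermediary for $ab$. All her own cross pairs are linked, so
\[
\varphi_i(g)\geq\Lambda_i+\frac{\lambda_{ab}}{n!}
\overset{\eqref{eq:weights}}{>}\Lambda_i+\kappa_A+\kappa_B\overset{\eqref{eq:order}}{\geq}x_i .
\]

(c) Player $0$ receives nothing from the cross pairs. Her payoff from the other two summands is given by Lemma~\ref{lem:unanimity}(a). In a mediated graph, the two sums run over all proper supersets of $A_0$ and of $B_0$. In $g$, they run over some of these sets, and at least one is missing. Indeed, suppose that player $0$ has no neighbor in $B$; the other case is symmetric. Since $A_0$ is not connected, some $a\in A$ is not her neighbor. Then $B_0\cup\{a\}$ does not connect $B_0$.

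For the last claim, note that $\alpha,\beta\geq2$ and that an intermediary for a pair has at least two neighbors.
\end{proof}

From now on, $v$ agrees with $v^*$. We say that $i$ \emph{prefers} $h$ to $g$ if $\varphi_i(h)>\varphi_i(g)$. By \eqref{eq:agree}, her payoff in the linking game for $v$ is then strictly higher at $h$. Only such strict comparisons are used below.

\subsection{Proof of Lemma~\ref{lem:two}}

\emph{Claim.} If $g$ is neither direct nor mediated, then there is an unlinked pair whose members both prefer every direct or mediated supergraph of $g$ to $g$.

\emph{Case 1: $K\not\subseteq g$.} Take the unlinked cross pair of largest weight and apply Lemma~\ref{lem:compare}(a) and \eqref{eq:order}.

\emph{Case 2: $K\subseteq g$ and exactly one of $A_0$ and $B_0$ is connected, say $A_0$.} No supergraph of $g$ is mediated. Take two unlinked members of $B_0$. All summands of \eqref{eq:game} other than $\kappa_Bu_{B_0}$ are divided as in the complete graph. By Lemma~\ref{lem:unanimity}(a), both players have $\varphi_i(g)<y_i$.

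\emph{Case 3: $K\subseteq g$ and neither $A_0$ nor $B_0$ is connected.} Since $g$ is not mediated, we may assume that player $0$ has no neighbor in $B$. Choose $a\in A$ with $0a\notin g$. Lemma~\ref{lem:compare}(c) gives $\varphi_0(g)<x_0<y_0$. A superset of $B_0$ connects $B_0$ if and only if it contains a neighbor of player $0$. Hence, $a$ is not an intermediary for $B_0$. Since $A_0$ is not connected, Lemma~\ref{lem:unanimity} gives $\varphi_a(g)<y_a<x_a$. The pair $0a$ proves the claim.

\medskip
We now use induction on the number of missing links. The complete graph is direct. Consider an equilibrium of a round with current graph $g$. By the induction hypothesis, any new link leads to a direct or mediated supergraph of $g$. It remains to exclude that the outcome is $g$ when $g$ is of neither kind.

In that case, the pair from the claim is called on the equilibrium path. Consider the subgame in which its first member has accepted. The outcome of this subgame is not $g$, since the second member would then gain by accepting. It is therefore a direct or mediated supergraph of $g$. So the first member must have rejected, and she would gain by accepting. This is a contradiction.\qed

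\subsection{Secure rounds}

Call a round or a subgame \textbf{secure} if all its outcomes are mediated. The two lemmas in this subsection hold for every rule of order.

\begin{lemma}\label{lem:secure}
A round with current graph $g$ is secure in each of the following cases.
\begin{enumerate}
\item[(a)] The graph $g$ is mediated.
\item[(b)] There is an unlinked pair $e\subseteq A\cup B$ such that the round after the formation of $e$ is secure and $\varphi_i(g)<x_i$ for both $i\in e$.
\item[(c)] There is an unlinked pair $e$ such that the round after the formation of $e$ is secure, $\varphi_i(g)<x_i$ for both $i\in e$, and every pair called after $e$ in the current round contains a player $j\neq0$ with $\varphi_j(g)>x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the pairs of the round in the order in which they are called. Let $\Gamma_k$ be the subgame that begins when $e_k$ is called, and let $\Gamma_{m+1}$ be the trivial game with outcome $g$. The game $\Gamma_k$ does not depend on who rejected the earlier pairs. An equilibrium may treat its copies differently, but it induces an equilibrium in each copy.

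We first show that $\Gamma_k$ is secure if $\Gamma_{k+1}$ is. Otherwise, $e_k$ forms in some equilibrium of $\Gamma_k$ whose outcome is not mediated. By Lemma~\ref{lem:two}, this outcome is direct. The pair $e_k$ has a member other than $0$. By rejecting, she would obtain a mediated graph, which she prefers. Hence, it suffices to find one secure $\Gamma_k$.

(a) The game $\Gamma_{m+1}$ is secure.

(b) Let $e=e_k$. By Lemma~\ref{lem:two}, equilibrium play from any node of the current round ends in $g$, in a direct graph, or in a mediated graph. Both members of $e$ prefer mediated graphs to the other two possibilities. Once the first member has accepted, the second can obtain a mediated graph by accepting. So the outcome of that subgame is mediated. The first member can thus obtain a mediated graph by accepting, and $\Gamma_k$ is secure.

(c) Let $e=e_k$. We show by backward induction that $g$ is the only outcome of $\Gamma_\ell$ for all $\ell>k$. This is clear for $\ell=m+1$. If it holds for $\ell+1$, then $e_\ell$ does not form, because it contains a player with $\varphi_j(g)>x_j>y_j$. By Lemma~\ref{lem:two}, she would gain by rejecting. Hence, the outcome of $\Gamma_k$ is mediated if both members of $e$ accept, and it is $g$ otherwise. Both prefer the former. The second member therefore accepts if asked, and so does the first.
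\end{proof}

\begin{lemma}\label{lem:lock}
Let $a\in A$ and $b\in B$. Every round whose current graph $g$ satisfies $\{0a,0b\}\subseteq g\subseteq K\cup\{0a,0b\}$ is secure.
\end{lemma}

\begin{proof}
We use induction on $|K\setminus g|$. If $K\subseteq g$, then $g$ is mediated and Lemma~\ref{lem:secure}(a) applies. Otherwise, let $e$ be the unlinked cross pair of largest weight. The round after its formation is secure by the induction hypothesis. Now apply Lemmas~\ref{lem:compare}(a) and~\ref{lem:secure}(b).
\end{proof}

\subsection{Proof of Proposition~\ref{pro:restart}}

\emph{Mediated outcomes.} Take a list that ends with $0a,0b$, where $a\in A$ and $b\in B$. The first round ends with $0b$, and the round with graph $\{0b\}$ ends with $0a$. We have $\varphi(\emptyset)=\varphi(\{0b\})=0$. The round with graph $\{0a,0b\}$ is secure by Lemma~\ref{lem:lock}. Two applications of Lemma~\ref{lem:secure}(c) show that the first round is secure.

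\emph{Direct outcomes.} List the pairs containing player $0$ first, the inner pairs next, and the cross pairs last, by increasing weight. We show by induction on the number of missing links that every round in which player $0$ is isolated has only direct outcomes. Let $g$ be the current graph.

If all pairs in $A\cup B$ are linked, no supergraph of $g$ is mediated, and Lemma~\ref{lem:two} applies. Otherwise, use the notation from the proof of Lemma~\ref{lem:secure}. If $K\not\subseteq g$, the last pair $e_m$ is the unlinked cross pair of largest weight. If $K\subseteq g$, it is an inner pair, and its members have $\varphi_i(g)=\Lambda_i$. In either case, both members have $\varphi_i(g)<y_i$. By the induction hypothesis, their link leads to a direct graph. So they form it, and $\Gamma_m$ has only direct outcomes.

Suppose that $\Gamma_{k+1}$ has only direct outcomes and that $\Gamma_k$ has another one. Then $e_k$ forms, and this outcome is mediated. By the induction hypothesis, $0\in e_k$. But player $0$ would gain by rejecting. Hence, $\Gamma_1$ has only direct outcomes.\qed

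\subsection{Leaving one cross pair unlinked}

From now on, fix a cyclic rule.

\begin{lemma}\label{lem:withhold}
Let $e=ab$ and $f$ be distinct cross pairs. Suppose that, in the cyclic order starting after $f$, the pair $e$ comes before both $0a$ and $0b$. Suppose further that $e$ and $f$ share a player or that $n=5$. Then the linking game is secure.
\end{lemma}

\begin{proof}
\emph{Step 1: A round $R$ with graph $K\setminus\{e\}$ that follows the formation of $f$ is secure.}

Exchanging the roles of $A$ and $B$ if necessary, we may assume that $R$ calls $e$, $0a$, and $0b$ in this order. Let $R'$ be the round that follows if $0b$ forms in $R$. Since the rule is cyclic, $R'$ calls $e$ before $0a$. Thus, every pair called after $0a$ in $R'$ differs from $ab$, $0a$, and $0b$. It therefore contains a player from $(A\cup B)\setminus\{a,b\}$. The same holds for every pair called after $0b$ in $R$.

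Let $g$ be the current graph of $R$ or of $R'$. By Lemma~\ref{lem:compare},
\[
\varphi_i(g)<x_i\quad\text{for }i\in\{0,a,b\},\qquad
\varphi_j(g)>x_j\quad\text{for all other players }j.
\]
The round that follows if $0a$ forms in $R'$ is secure by Lemma~\ref{lem:lock}. Lemma~\ref{lem:secure}(c), applied to $0a$, shows that $R'$ is secure. Applied to $0b$, it then shows that $R$ is secure.

\emph{Step 2: There is an enumeration $f_1,\dots,f_r$ of $K\setminus\{e\}$ with $f_r=f$ such that no member of $f_k$ is an intermediary for a cross pair in the graph $\{f_1,\dots,f_{k-1}\}$.}

In a subgraph of $K$, a cross pair can have an intermediary only if its members are joined by a path with at least three links. If $n=5$, then $r=3$, so any enumeration ending with $f$ works.

Otherwise, $e$ and $f$ share a player, say $a\in A$. Write $A=\{a_1,\dots,a_\alpha\}$ with $a_\alpha=a$. List the cross pairs of $a_1$, then those of $a_2$, and so on, omitting $e$ and putting $f$ last. Consider the graph just before $a_pd$ is added, where $d\in B$. The players $a_1,\dots,a_{p-1}$ are linked to all of $B$. Player $a_p$ is linked to a set $D\subseteq B\setminus\{d\}$, and the later members of $A$ are isolated.

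Only the cross pairs $a_pd'$ with $d'\notin D$ can have intermediaries. Any set that connects such a pair contains a member of $D$ and some $a_q$ with $q<p$. These two players, together with $a_p$ and $d'$, already connect it. Hence, all intermediaries lie in $D\cup\{a_1,\dots,a_{p-1}\}$, which contains neither $a_p$ nor $d$.

\emph{Step 3: The first round is secure.}

By Step~1, the round after the formation of $f_1,\dots,f_r$ is secure. By Step~2 and Lemma~\ref{lem:compare}(a), both members of $f_k$ satisfy $\varphi_i(\{f_1,\dots,f_{k-1}\})<y_i<x_i$. Apply Lemma~\ref{lem:secure}(b) for $k=r,r-1,\dots,1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For small $\varepsilon>0$, the game $v^*+\varepsilon\sum_{ij\in g^N}u_{ij}$ is strictly convex and agrees with $v^*$. Hence, the strictly convex games that agree with $v^*$ form a nonempty open set. Since $g^N$ is direct, Lemma~\ref{lem:payoffs} and \eqref{eq:agree} show that every mediated graph has the properties in the theorem. It remains to prove that the linking game is secure for every $v$ that agrees with $v^*$ and every cyclic rule.

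\medskip\noindent\emph{The case $n\geq6$.} For $e\in K$, go backward from $e$ in the cyclic order, and let $f(e)$ be the first other cross pair that shares a player with $e$. Say that $i\in e$ \emph{blocks} $e$ if $0i$ lies after $f(e)$ and before $e$. In that case, $e$ is the first cross pair containing $i$ that comes after $0i$. Hence, each player in $A\cup B$ blocks at most one cross pair.

Since $\alpha,\beta\geq2$ and $\alpha+\beta\geq5$, we have $|K|=\alpha\beta>\alpha+\beta$. So some $e\in K$ is blocked by neither of its members. Lemma~\ref{lem:withhold} applies to $e$ and $f(e)$.

\medskip\noindent\emph{The case $n=5$.} The four cross pairs cut the cyclic order into four disjoint, possibly empty gaps. Let $G(e)$ be the gap immediately before $e\in K$. If some $G(e)$ contains no pair $0i$ with $i\in e$, then Lemma~\ref{lem:withhold} applies to $e$ and the cross pair preceding it.

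Otherwise, each gap contains exactly one of the four pairs of player $0$. Denote the one in $G(e)$ by $0i(e)$. Then $i(e)\in e$, and $e\mapsto i(e)$ is a bijection from $K$ to $A\cup B$. There are only two inner pairs, so some gap $G(e)$ consists of $0i(e)$ alone. Exchanging the roles of $A$ and $B$ if necessary, write $A=\{a,a'\}$ and $B=\{b,b'\}$ so that
\[
G(a'b)=\{0b\}.
\]
Since $i(ab)\neq b$, we have $0a\in G(ab)$. Consider the sequence of links
\[
a'b,\qquad 0b,\qquad a'b',\qquad ab,\qquad 0a .
\]
For $k=0,\dots,5$, let $R_k$ be the round after the first $k$ of them have formed, and let $g_k$ be its current graph. We show that these rounds are secure, starting with the last.

\begin{itemize}
\item The round $R_5$ is secure by Lemma~\ref{lem:lock}.

\item We have $g_4=(K\setminus\{ab'\})\cup\{0b\}$. The round $R_4$ follows the formation of $ab$, so it ends with the gap $G(ab)$. Only the inner pairs $aa'$ and $bb'$ can be called after $0a$. They contain $a'$ and $b$, respectively, and both players have $\varphi_j(g_4)>x_j$ by Lemma~\ref{lem:compare}(b). Parts (a) and (c) of that lemma give $\varphi_a(g_4)<x_a$ and $\varphi_0(g_4)<x_0$. Hence, $R_4$ is secure by Lemma~\ref{lem:secure}(c).

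\item In each of $g_0,\dots,g_3$, every unlinked cross pair has an isolated member. So no cross pair has an intermediary. By Lemma~\ref{lem:compare}(a),
\begin{equation}\label{eq:early}
\varphi_i(g_k)<x_i\qquad\text{if }k\leq3\text{ and }i\text{ belongs to a pair in }K\setminus g_k.
\end{equation}
Lemma~\ref{lem:secure}(b), applied to $ab$ and then to $a'b'$, shows that $R_3$ and $R_2$ are secure.

\item The round $R_1$ follows the formation of $a'b$, so its last pair is $0b$. Since $ab\notin g_1$, we have $\varphi_b(g_1)<x_b$ by \eqref{eq:early}. Moreover, $\varphi_0(g_1)=0<x_0$. Hence, $R_1$ is secure by Lemma~\ref{lem:secure}(c).

\item Finally, \eqref{eq:early} and Lemma~\ref{lem:secure}(b), applied to $a'b$, show that $R_0$ is secure.
\end{itemize}
Since $R_0$ is the first round, the proof is complete.\qed

\end{document}
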